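# Reaction–diffusion systems with rough transport noise: Hölder regularity and sharp critical well-posedness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local well-posedness of stochastic reaction–diffusion systems with transport noise in the critical Lebesgue space, for bounded measurable coefficients and every growth exponent above the classical Fujita exponent. For Hölder coefficients we find the sharp smoothness threshold for critical Besov data. We also prove the De Giorgi–Nash–Moser Hölder estimate for linear SPDEs with bounded measurable transport noise.

## 1. Introduction

Let $W$ be an $\ell^2$-cylindrical Brownian motion for a filtration $(\mathcal F_t)$ satisfying the usual conditions. On $\mathbb T^d$, $d\ge1$, consider

$$du_i=\big[\operatorname{div}(a_i\nabla u_i+F_i(\cdot,u))+f_i(\cdot,u)\big]dt+\big[b_i\nabla u_i+g_i(\cdot,u)\big]dW,\qquad 1\le i\le\ell, \tag{1.1}$$

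where $b_i\xi=(b_{n,i}\cdot\xi)_{n\ge1}\in\ell^2$. All coefficients and nonlinearities depend progressively measurably on $(t,\omega,x)$. Each pair $(a,b)=(a_i,b_i)$ satisfies

$$|a|\le\Lambda,\qquad |b\xi|^2\le\Lambda|\xi|^2,\qquad a\xi\cdot\xi-\tfrac12|b\xi|^2\ge\nu|\xi|^2, \tag{1.2}$$

with $\nu>0$. The maps $f,F,g$ are uniformly bounded at $y=0$, and for some $h>1$

$$\begin{aligned}|f(y)-f(y')|&\le C(1+|y|+|y'|)^{h-1}|y-y'|,\\ |F(y)-F(y')|+|g(y)-g(y')|&\le C(1+|y|+|y'|)^{(h-1)/2}|y-y'|.\end{aligned} \tag{1.3}$$

Put
$$\mu=\frac1{h-1},\qquad \zeta=\frac{d(h-1)}2,\qquad \bar h=\frac{h+1}2 .$$
The scaling-critical spaces are $L^\zeta$ and $B^{-\beta}_{q,p}$ with $\beta=\frac2{h-1}-\frac dq$.

### Previously known results

* Agresti and Veraar [AV1, Theorem 2.7] prove local well-posedness in critical Besov spaces for $d\ge2$. They assume that $a,b$ are bounded in $H^{\alpha,\varrho}$ with $\varrho\ge2$ and $\alpha>\max\{\beta,d/\varrho\}$. They also need $q\ge2$, $\beta<1/h$ and $h>h_d$, where $h_2=3$, $h_3=2$, and always $h_d>1+2/d$. In [AV1, Remark 2.6] they call $h_d$ the *stochastic Fujita exponent* and suggest that it is optimal in the presence of transport noise.
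* Agresti, Germ and Veraar [AGV] treat $b=0$ and $a\in C^1$ on domains, also with rougher noise. For trace-class noise with $g$ of the growth (1.3), their Theorem 1.1 reaches $\beta<2/(h+1)$ with $q\ge2$. This forces $h>\sqrt{1+8/d}$.
* For measurable coefficients, the variational theory covers $L^2$ data and requires $h\le1+4/d$; see [AV1, Section 7] and [BGV]. Deterministic equations with rough coefficients and critical data are treated in [AB].
* For linear equations under (1.2), Dareiotis and Gerencsér [DG] proved local boundedness, a weak Harnack inequality, and almost sure continuity at each fixed point. Hölder continuity is known for $b=0$ [HWW]. For $b\in C^{3+\delta}$ it is known with a random exponent [ASV]. Rough $b$, a deterministic exponent, and moment bounds are the three open problems listed in [ASV, Section 1.2].

### Results

A *solution* on a compact time interval is an adapted process with paths in $C_tL^2\cap L^2_tH^1$ that satisfies the equation weakly.

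A *local solution in $E$* with datum $u_0$ is a stopping time $\tau>0$ and an adapted process $u\in C([0,\tau);E)$ with $u(0)=u_0$, such that $u$ is an a.s. bounded solution on compact subintervals of $(0,\tau)$. No bound on $\|u(t)\|_\infty$ is imposed as $t\downarrow0$.

**Theorem 1.** *Assume (1.2), (1.3) and $h>1+2/d$. Let $E$ be one of the following.*

* **(A)** *$E=L^\zeta$, with no further assumption on the coefficients.*
* **(B)** *$E=B^{-\beta}_{q,p}$, where $1\le p<\infty$ and $0<\beta=\frac2{h-1}-\frac dq<\frac2{h+1}$. Here $a_i,b_i$ are bounded in $C^\alpha(\mathbb T^d)$, uniformly in $(t,\omega)$, for some $\alpha>\beta$. If $q\ge2$, a bound in $H^{\alpha,\varrho}$ with $2\le\varrho<\infty$ and $\alpha>\max\{\beta,d/\varrho\}$ suffices.*

*For every $\mathcal F_0$-measurable $u_0:\Omega\to E$ there is a local solution $(u,\sigma)$ in $E$ with the following properties.*

1. *Every local solution $(u',\tau)$ in $E$ with datum $u_0$ satisfies $\tau\le\sigma$ and $u'=u$ on $[0,\tau)$.*
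2. *Almost surely $u\in C^{\theta/2,\theta}_{\rm loc}((0,\sigma)\times\mathbb T^d)$ with $\theta=\theta(d,\nu,\Lambda)>0$, and $t^\mu\|u(t)\|_\infty\to0$ as $t\downarrow0$. On $\{\sigma<\infty\}$ we have $\limsup_{t\uparrow\sigma}\|u(t)\|_\infty=\infty$.*
3. *If $u_0^{(l)}\to u_0$ in $E$ in probability, then for all $T,\eta>0$*
$$\mathbb P\Big(\sigma>T,\ \text{and either }\sigma^{(l)}\le T\text{ or }\sup_{0<t\le T}t^\mu\|u^{(l)}(t)-u(t)\|_\infty>\eta\Big)\to0 .$$

In particular, if $f,F,g$ vanish at $y=0$, then small data give existence up to any fixed time with probability close to one.

The regularity statement rests on the following result for the scalar linear equation

$$du=[\operatorname{div}(a\nabla u+F)+f]\,dt+[b\nabla u+g]\,dW. \tag{L}$$

**Theorem 2.** *Assume only (1.2). Let $u$ solve (L) on $[0,T]$, with $|f|+|F|+|g|\le B$ for a constant $B$.*

*(a) For $\theta_0\in(0,1)$ there is $p_0=p_0(d,\nu,\Lambda,\theta_0)$ such that, for $p\ge p_0$ and $\theta=1/(2p)$,*
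$$\mathbb E\|u\|^p_{C^{\theta/2,\theta}([0,T]\times\mathbb T^d)}\le C(d,\nu,\Lambda,\theta_0,p,T)\big(B^p+\mathbb E\|u(0)\|^p_{C^{\theta_0}}\big).$$

*(b) If only $u(0)\in L^2$, then a.s. $u\in C^{\theta/2,\theta}_{\rm loc}((0,T]\times\mathbb T^d)$ with $\theta=\theta(d,\nu,\Lambda)>0$.*

Both thresholds in Theorem 1 are sharp.

**Proposition 3.** *In each case below there are a system satisfying (1.2)–(1.3), with constant $a,b$, and a deterministic $u_0\in E$ admitting no local solution in $E$:*

*(i) $h=1+2/d$ and $E=L^\zeta=L^1$;*

*(ii) $E=B^{-\beta}_{q,p}$ with $\beta>\frac2{h+1}$, or with $\beta=\frac2{h+1}$ and $p>h+1$.*

### What is new

Theorem 1 lowers $h_d$ to the classical Fujita exponent, so $h_d$ is not optimal. For Lebesgue data it removes all regularity assumptions on $a$ and $b$. For example, quadratic reactions in $d=3$ are well posed in $L^{3/2}$ with measurable transport noise. For Besov data it allows transport noise and $q<2$ throughout the sharp range. The endpoint $\beta=2/(h+1)$, $p\le h+1$, is not decided here.

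Every datum allowed in [AV1, Theorem 2.7] lies in a space of type (B), directly or by Sobolev embedding. The solution constructed there is a local solution in our sense, so it agrees with ours.

Theorem 2 answers the three problems of [ASV] for their model equation, and allows bounded sources. The key step is an $L^p$ oscillation estimate with constants independent of $p$. We first make the failure probability of the oscillation decay very small, and only then choose $p$ large.

Lemmas 2.3, 2.4 and 3.1 are variants of results in [DG], based on De Giorgi's iteration and the Nash–Moser logarithm. We prove the forms we need. Exponentially weighted Campanato quantities appear in [OW], and norms built from local space-time averages appear in [AB]. The weight $t^\mu$ follows Weissler [W]. The restarting argument for uniqueness follows Brezis and Cazenave [BC].

## 2. Energy estimates and local boundedness

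We call $(f,F,g)$ in (L) the *sources*, and call a solution *free* if they vanish. Suprema of functions are essential suprema, $\|\cdot\|_m$ is the $L^m$ norm on the torus, and $\operatorname{avg}$ denotes an average. Write
$$\mathsf M_P[X]=(\mathbb E|X|^P)^{1/P},\qquad \mathsf M^0_P[X]=\mathbb E[|X|^P\mid\mathcal F_0]^{1/P}.$$
We extend functions periodically to $\mathbb R^d$. Let $\psi_{r,x}=c_dr^{-d}e^{-|\cdot-x|/r}$, normalised to have integral one, and let $\psi=\psi_{1,0}$.

We use two standard facts.

First, (L) with $L^2$ sources, and (1.1) with globally Lipschitz nonlinearities, are well posed for $L^2$ data [LR, Chapter 4]. By localisation, uniqueness holds up to stopping times, and solutions depend continuously in probability on the data and sources.

Second, Itô's formula [K, DG] gives $d\int\phi(u)\chi^2=R\,dt+H\,dW$, where
$$\begin{aligned}R&=\int-(a\nabla u+F)\cdot\nabla(\phi'(u)\chi^2)+\Big(\phi'(u)f+\tfrac12\phi''(u)|b\nabla u+g|^2\Big)\chi^2+\phi(u)\partial_t\chi^2,\\ H&=\int\phi'(u)(b\nabla u+g)\chi^2 .\end{aligned}$$
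Here $\phi$ is $C^1$ and piecewise $C^2$ with $\phi''$ bounded. Local boundedness of $\phi''$ suffices when $u$ is a.s. bounded. The weight $\chi$ is Lipschitz on the torus, or Lipschitz with compact support in $\mathbb R^d$, or $\chi^2=\psi_{1,x}$.

Constants in this section do not depend on the period of the torus, so we may rescale parabolically. Rescaling by a length $r\le1$ preserves (1.2) and multiplies $(f,F,g)$ by $(r^2,r,r)$. All estimates also hold conditionally on $\mathcal F_0$, because $\mathbb P$ may be replaced by $\mathbb P(\cdot\mid A)$ for $A\in\mathcal F_0$.

**Lemma 2.1.** *Let $Y,D,A\ge0$ and $dY=R\,dt+H\,dW$ on $[0,T]$, with*
$$R\le-D+C_1(Y+A),\qquad |H|^2\le Y\big(\eta D+C_1(Y+A)\big). \tag{2.1}$$
*If $P\ge1$ and $(P-1)\eta\le1$, then for every stopping time $\tau\le T$*
$$\mathsf M_P\Big[\sup_{t\le\tau}Y+\int_0^\tau D\Big]\le C(P,\eta,C_1,T)\,\mathsf M_P\Big[Y_0+\int_0^\tau A\Big].$$

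*Proof.* Stop at $\tau$. By localisation we may assume that all quantities are bounded. Adding a small constant, we may assume $Y>0$. Itô's formula gives
$$dY^P\le\big[-\tfrac P2Y^{P-1}D+CY^{P-1}(Y+A)\big]dt+PY^{P-1}H\,dW .$$
Hence $\mathbb E\int_0^tY^{P-1}D\le CI(t)$, where $I(t)=\mathbb EY_0^P+\mathbb E\int_0^tY^{P-1}(Y+A)$. By the Burkholder–Davis–Gundy (BDG) inequality,
$$\mathbb E\sup_{[0,t]}Y^P\le CI(t)+C\,\mathbb E\Big(\sup_{[0,t]}Y^P\int_0^tY^{P-1}(D+Y+A)\Big)^{1/2}\le\tfrac12\mathbb E\sup_{[0,t]}Y^P+CI(t).$$
Now use $\int Y^{P-1}A\le\varepsilon\sup Y^P+C_\varepsilon(\int A)^P$ and Gronwall's lemma. This bounds $\sup Y$.

Finally, $\int D\le Y_0+C_1\int(Y+A)+|\int H\,dW|$. The BDG and Young inequalities and (2.1) then bound $\int D$. ∎

**Lemma 2.2.** *Let $u$ solve (L). Let $\phi\ge0$ be convex with $(\phi')^2\le\kappa\phi\phi''$. Then (2.1) holds with $\eta=4\kappa\Lambda/\nu$ for*
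$$Y=\int\phi(u)\chi^2,\qquad D=\frac\nu2\int\phi''(u)|\nabla u|^2\chi^2,$$
$$A=\int\phi(u)\big(|\nabla\chi|^2+|\partial_t\chi^2|\big)+\int\Big(|\phi'(u)||f|+\phi''(u)(|F|^2+|g|^2)\Big)\chi^2 .$$
*The constants depend on $\phi$ only through $\kappa$. If $b$ has a fixed modulus of continuity in $x$, then (2.1) holds for every $\eta>0$, with $C_1$ depending also on $\eta$ and this modulus. If $\chi^2=\psi_{1,x}$, the first integral in $A$ may be omitted.*

*Proof.* By (1.2), the terms of $R$ that are quadratic in $\nabla u$ are at most $-2D$. The remaining terms are at most $D+CA$, by Young's inequality and $|\phi'|\le(\kappa\phi\phi'')^{1/2}$. By Cauchy–Schwarz,
$$|H|^2\le\kappa Y\int\phi''(u)|b\nabla u+g|^2\chi^2\le Y(\eta D+2\kappa A).$$

If $b$ is uniformly continuous, mollify to write $b=b'+b''$, with $b'$ Lipschitz and $b''$ as small as we wish. Treat $b''\nabla u+g$ as above. The remaining part of $H$ is $-\int\phi(u)\operatorname{div}(\chi^2b')$, whose norm is at most $CY+C(YA)^{1/2}$.

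The last assertion holds because $|\nabla\chi|\le\chi$ for that weight. ∎

Call $P\ge1$ *admissible* for $\kappa$ if $P<1+\nu/(4\kappa\Lambda)$, or if $b$ has a fixed modulus of continuity.

We apply Lemma 2.2 to $\phi=(V-k)_+^2$, $1\le k\le2$, in two situations.

* **(a)** $V(y)=|y|$, and the sources are bounded by a constant $B$.
* **(b)** $u$ is free and a.s. bounded. Either $V$ is convex and $C^2$, or $V(y)=c|y|^{m/2}$ with $c>0$ and $m>1$.

For convex $V$ one can take $\kappa=2$. For $V=c|y|^{m/2}$ we have $VV''=(1-2/m)(V')^2$, so one can take $\kappa=\kappa_m:=\max\{2,m/(m-1)\}$.

**Lemma 2.3.** *In situation (a) or (b), let $P$ be admissible and let $\tau\le T$ be a stopping time. Let $Q=(s,\tau)\times B_R$ and $Q'=(s',\tau)\times B_{R'}$, with $s<s'$ and $R'<R$. Then*
$$\mathbb P\Big(\sup_{Q'}V(u)>2\Big)\le C\,\mathbb E\min\Big\{1,\iint_Q(V(u)-1)_+^2\Big\}^P .$$
*The constant depends on $V$ only through $\kappa$. Balls may be replaced by concentric cubes. If $V(u(s))\le1$, one may take $s'=s$.*

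*Proof.* Let $k_n=2-2^{-n}$. Take cylinders $Q=Q_0\supset Q_1\supset\dots\supset Q'$. Take cutoffs $\chi_n$ equal to $1$ on $Q_{n+1}$, vanishing outside $Q_n$ before time $\tau$, with first derivatives bounded by $C2^n$. If $V(u(s))\le1$, no cutoff in time is needed. Put
$$U_n=\iint_{Q_n}(V(u)-k_n)_+^2,\quad w_n=\chi_n(V(u)-k_{n+1})_+,\quad E_n=\sup_{t\le\tau}\int w_n^2+\iint_{Q_n}|\nabla w_n|^2 .$$

Use Lemma 2.2 with $\phi=(V-k_{n+1})_+^2$ and $\chi=\chi_n$. Then $E_n\le\sup Y+C\int(D+A)$. On $\{V>k_{n+1}\}$ we have $1\le2^{n+1}(V-k_n)_+$. Hence $\int A\le C4^nU_n$, and the same holds for the integrals up to any earlier time. Stop when the running integral defining $U_n$ reaches a level $\delta_n$. Lemma 2.1 gives
$$\mathbb E\big[E_n^P1_{\{U_n<\delta_n\}}\big]\le(C4^n)^P\,\mathbb E(U_n\wedge\delta_n)^P .$$

Let $\vartheta=2/(d+2)$. Hölder's inequality and the parabolic Sobolev inequality give
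$$U_{n+1}\le CE_n\,|\{w_n>0\}\cap Q_n|^{\vartheta}\le C4^nE_nU_n^\vartheta .$$
Choose $\delta_n=32^{-n/\vartheta}$ and set $e_n=\mathbb E\min\{1,U_n/\delta_n\}^P$. Then
$$e_{n+1}\le\mathbb P(U_n\ge\delta_n)+\big(C16^n\delta_n^{1+\vartheta}/\delta_{n+1}\big)^Pe_n\le(1+C2^{-n})e_n .$$
Thus $e_n\le Ce_0$ for all $n$. On $\{\sup_{Q'}V(u)>2\}$ we have $\inf_nU_n>0$, so $U_n/\delta_n\to\infty$. Fatou's lemma concludes the proof. ∎

Apply case (a) to $u/\lambda$ and let $\lambda\to\infty$. This shows that **a solution with bounded sources is a.s. bounded away from the initial time, and up to the initial time if its datum is a.s. bounded.**

**Lemma 2.4.** *Let $u$ be free on $[0,1]$, with a.s. bounded datum $u_0$. Let $m>1$ and let $P$ be admissible for $\kappa_m$. Then $\|u(t)\|_\infty\le\|u_0\|_\infty$, and*
$$\mathsf M_P^0\Big[\sup_{t\le1}\|u(t)\|_m^m\Big]\le C\|u_0\|_m^m,\qquad \mathsf M_P\big[\|u(1)\|_m^m\big]\le C\,\mathsf M_P\Big[\int_0^1\|u\|_m^m\Big]. \tag{2.2}$$
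*For $0<s<1$ and $R>0$,*
$$\mathsf M_P^0\Big[\sup_{t\le1}\int|u(t)|^m\psi+\sup_{[s,1]\times B_R}|u|^m\Big]\le C_{s,R}\int|u_0|^m\psi . \tag{2.3}$$
*In particular, under (1.2) alone, there is $P>1$ for which these estimates hold with constants independent of $m\ge2$.*

*Proof.* For the maximum principle, condition on $\{\|u_0\|_\infty\le k\}$ and use Lemmas 2.1–2.2 with $\phi=(|y|-k)_+^2$ and $\chi=1$.

Next take $\phi=|y|^m$. If $m<2$, use $(y^2+\varepsilon)^{m/2}$ and let $\varepsilon\to0$. The weights $\chi=1$, $\chi=t$ and $\chi^2=\psi$ give (2.2) and the first term of (2.3).

For the second term, normalise by an $\mathcal F_0$-measurable factor so that $\int|u_0|^m\psi\le1$. Choose an admissible $P'>P$. Lemma 2.3 with $V=\lambda^{-1/2}|y|^{m/2}$ gives
$$\mathbb P\Big(\sup_{[s,1]\times B_R}|u|^m>4\lambda\ \Big|\ \mathcal F_0\Big)\le C\lambda^{-P'} .$$
Integrate this tail bound. ∎

## 3. Proof of Theorem 2

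**Lemma 3.1.** *Let $u$ be an a.s. bounded free solution on $[\frac12,1]$, and let $0<\gamma<1$. The probability that all three conditions*
$$0\le u\le2\text{ on }[\tfrac12,1]\times B_3,\qquad |\{u(\tfrac12)\ge1\}\cap B_1|\ge\tfrac12|B_1|,\qquad \inf_{B_1}u(1)<\gamma$$
*hold is at most $C/\log(3/\gamma)$.*

*Proof.* We may assume that $L=\log(3/\gamma)$ is large. Condition on the event that the first two conditions hold at time $\frac12$. Let $\tau$ be the first time at which $\int_{B_3}\operatorname{dist}(u,[0,2])^2>0$, capped at $1$.

Let $\Psi$ be convex and $C^2$, with $\Psi(y)=\log\frac3{y+\gamma}$ on $[0,2]$. On this interval $0\le\Psi\le L$ and $\Psi''=(\Psi')^2$. Take a Lipschitz $\chi\ge0$ that is positive exactly on $B_3$, with $\int\chi^2=1$. Put
$$w=\Psi(u),\qquad Y=\int w\chi^2,\qquad D=\frac\nu2\int|\nabla w|^2\chi^2 .$$
The measure condition gives $Y_{1/2}\le(1-4c)L+\log3$ for some $c=c(d)\in(0,\frac14)$. For $t\le\tau$, Itô's formula and (1.2) give
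$$Y_t+\int_{1/2}^tD\le Y_{1/2}+C+M_t,\qquad [M]_t\le C\int_{1/2}^tD,$$
with $M$ a local martingale. Hence $\mathbb E\int_{1/2}^\tau D\le CL$ and $\mathbb E\sup_{t\le\tau}M_t^2\le CL$. The event $G=\{\sup_{t\le\tau}|M_t|\le cL/2\}$ therefore has probability at least $1-C/L$.

On $G$ we have $Y_t\le(1-3c)L$ for $t\le\tau$. By Chebyshev's inequality, $\{w(t)\le(1-2c)L\}$ has $\chi^2dx$-measure at least $c$. It therefore occupies a fixed fraction of a ball $B_R$ with fixed $R\in(2,3)$. Poincaré's inequality gives, on $G$,
$$\int_{B_R}\big(w(t)-(1-2c)L\big)_+^2\le CD_t .$$
Set $V=1+(\Psi-(1-2c)L)/(cL)$. Lemma 2.3 with $P=1$ yields
$$\mathbb P\Big(\sup_{(3/4,\tau)\times B_1}w>(1-c)L\Big)\le C\Big(\mathbb P(G^c)+L^{-2}\,\mathbb E\int_{1/2}^\tau D\Big)\le\frac CL .$$
Outside this event, if $\tau=1$, then $u+\gamma\ge\gamma e^{cL}\ge2\gamma$ on $(\frac34,1)\times B_1$. By continuity in $L^2$ this also holds at time $1$. ∎

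For $p\ge2$ define the seminorm
$$[v]_{r,x}=\inf_{c\in\mathbb R}\Big(\int|v-c|^p\psi_{r,x}\Big)^{1/p}.$$
The minimiser is unique and depends measurably on $v$.

**Proposition 3.2.** *For every $N>0$ there are $\rho\in(0,\frac12)$ and $p_1\ge2$, depending only on $N,d,\nu,\Lambda$, with the following property. For all $p\ge p_1$ and all a.s. bounded free solutions on $[0,1]$,*
$$\mathbb E[u(1)]_{\rho,0}^p\le\rho^N\,\mathbb E[u(0)]_{1,0}^p .$$

*Proof.* Subtract the minimiser at time $0$, divide by an $\mathcal F_0$-measurable factor, and condition on $\mathcal F_0$. It then suffices to prove $\mathbb E[u(1)]^p_{\rho,0}\le\rho^N$ when $\int|u(0)|^p\psi\le1$. Put
$$Z=\sup_{[1/2,1]\times B_3}|u|^p+\int|u(1)|^p\psi .$$
By Lemma 2.4, $\mathbb EZ^P\le C$, where $P>1$ and $C$ do not depend on $p$.

For $\rho$ to be fixed below, set $\lambda=1/(2\rho)$ and $K=e^{1/(4\rho)}$. Choose $\gamma$ so that the bound in Lemma 3.1 is at most $1/K$. Let $p\ge p_1:=2\lambda/\gamma$ and $M=K^{1/p}$.

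On $\{Z\le K\}$, both free solutions $1\pm u/M$ lie in $[0,2]$ on $[\frac12,1]\times B_3$. At time $\frac12$, at least one of them is $\ge1$ on half of $B_1$. By Lemma 3.1 there is an event $G\subset\{Z\le K\}$ with $\mathbb P(G^c)\le C/K$ on which, for some random sign $\varsigma$,
$$-(1-\gamma)M\le\varsigma u(1)\le M\quad\text{on }B_1 .$$

On $G$ take $c=\varsigma\lambda M/p$. Since $2\lambda/p\le\gamma$, on $B_1$ we have
$$|u(1)-c|^p\le K(1-\lambda/p)^p\le Ke^{-\lambda}=e^{-1/(4\rho)} .$$
Everywhere we have
$$|u(1)-c|^p\le(1+\lambda/p)^p\max\{|u(1)|,M\}^p\le e^\lambda(|u(1)|^p+K).$$
Outside $B_1$ we have $\psi_{\rho,0}\le\rho^{-d}e^{1-1/\rho}\psi$. Therefore, on $G$,
$$[u(1)]_{\rho,0}^p\le e^{-1/(4\rho)}+2Ke^\lambda\rho^{-d}e^{1-1/\rho}\le C\rho^{-d}e^{-1/(4\rho)} .$$

On $G^c$ take $c=0$, so that $[u(1)]^p_{\rho,0}\le\rho^{-d}Z$. By Hölder's inequality, $\mathbb E[Z1_{G^c}]\le CK^{-(1-1/P)}$. Altogether,
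$$\mathbb E[u(1)]_{\rho,0}^p\le C\rho^{-d}e^{-(1-1/P)/(4\rho)},$$
with $C$ independent of $\rho$ and $p$. Fix $\rho$ so small that this is at most $\rho^N$. ∎

**Proof of Theorem 2(a).** By normalisation and conditioning, assume that the sources and $\|u(0)\|_{C^{\theta_0}}$ are bounded by $1$. Extend the sources by zero after time $T$. Take $N=d+3$ and $p\ge p_1$ with $N/p<\theta_0$.

Fix $t\ge0$, $x$ and $r\le1$. On $[t,t+r^2]$ write $u=u'+u''$, where $u'$ is free and $u''(t)=0$. Both are a.s. bounded. After rescaling, $u''/r$ has sources bounded by $1$. Lemmas 2.1–2.2 with $\phi=|y|^p$ give
$$\mathbb E\sup_{[t,t+r^2]}\int|u''|^p\psi_{r,x}\le Cr^p . \tag{3.1}$$
Let $c$ be the minimiser in $[u(t)]_{r,x}$. Applying (2.3) to $u'-c$, we obtain
$$\mathbb E\sup_{[t,t+r^2]}\int|u-c|^p\psi_{r,x}\le C\big(\mathbb E[u(t)]_{r,x}^p+r^p\big). \tag{3.2}$$

Let $e_k=\sup_{t\le T,\,x}\mathsf M_p\big[[u(t)]_{\rho^k,x}\big]$. Iterating (3.1) and (2.3) with $r=1$ gives $\mathbb E\sup_{t\le T}\|u(t)\|_p^p\le C$. In particular $e_0\le C$.

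Let $r=\rho^k$. For $t\ge r^2$, apply Proposition 3.2 and (3.1) on $[t-r^2,t]$ to get
$$\mathsf M_p\big[[u(t)]_{\rho r,x}\big]\le\rho^{N/p}e_k+Cr .$$
For $t<r^2$, the left side is at most $Cr^{\theta_0}$. This follows from (3.2) at time $0$, from $[u(0)]_{r,x}\le Cr^{\theta_0}$, and from $\psi_{\rho r,x}\le\rho^{-d}\psi_{r,x}$. Thus $e_{k+1}\le\rho^{N/p}e_k+C\rho^{k\theta_0}$. Since $N/p<\theta_0$, we conclude that $e_k^p\le C\rho^{kN}$.

For $r=\rho^k$, consider the cylinders $Q=[t,t+r^2]\times B_r(x)$, where $t\le T$ is a nonnegative multiple of $r^2/2$ and $x$ lies in an $r/2$-net of $\mathbb T^d$. There are at most $Cr^{-d-2}$ of them. Let $Z_k$ be the maximum of $\inf_c\operatorname{avg}_Q|u-c|^p$ over these cylinders. By (3.2),
$$\mathbb EZ_k\le Cr^{N-d-2}=C\rho^k .$$
Hence $Z_*=\sum_k\rho^{-k/2}Z_k$ satisfies $\mathbb EZ_*\le C$.

Every small parabolic cylinder $Q$ in $[0,T]\times\mathbb T^d$, of radius $r$, lies in a grid cylinder of comparable size. Therefore $\inf_c\operatorname{avg}_Q|u-c|^p\le CZ_*r^{1/2}$. Campanato's criterion gives (a) with $\theta=1/(2p)$.

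**Proof of (b).** Let $\chi(t)$ be smooth and vanish near $0$. Then $\chi u$ solves (L) with zero datum and sources $(\chi f+\chi'u,\chi F,\chi g)$. These are a.s. bounded. Truncate $\chi'u$ at height $R$ and apply (a) with $\theta_0=\frac12$. The resulting solution equals $\chi u$ on $\{\sup|\chi'u|\le R\}$. Let $R\to\infty$. ∎

## 4. Linear estimates near the initial time

From now on either $P=1$, or $b$ has a fixed modulus of continuity and $P\ge1$ is arbitrary. Linear statements are applied to systems componentwise.

For $j\ge0$ let $t_j=4^{-j}$ and $I_j=(t_{j+1},t_j]$. Let $\mathcal D_j$ be the set of dyadic cubes of side $2^{-j}$ in $\mathbb T^d$. Let $z$ be an a.s. bounded free solution and let $m>1$. Rescale (2.3), starting at time $t_{j+2}$, and sum over cubes by the conditional Minkowski inequality. Together with (2.2) this gives

$$\mathsf M_P\Big[2^{-jd}\sum_{K\in\mathcal D_j}\sup_{I_j\times K}|z|^m\Big]\le C\,\mathsf M_P\big[\|z(t_{j+2})\|_m^m\big]\le C\,\mathsf M_P\big[\operatorname{avg}_{I_{j+2}}\|z\|_m^m\big]. \tag{4.1}$$

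With $r=\max\{2,m\}$, define
$$|v|_{j,m}=\Big(2^{-jd}\sum_{K\in\mathcal D_j}\big(\operatorname{avg}_{I_j\times K}|v|^r\big)^{m/r}\Big)^{1/m}.$$
This norm scales like $L^m$ but is locally at least $L^2$, which lets us treat $m<2$. We record sources as $S=(tf,\,t^{1/2}F,\,t^{1/2}g)$.

**Lemma 4.1.** *Let $v$ solve (L) with zero datum and bounded sources supported in $I_i$. Then for all $j\ge0$*
$$\mathsf M_{mP}\Big[\sup_{t\le1}\|v(t)\|_m+|v|_{j,m}\Big]\le C\,\mathsf M_{mP}\big[|S|_{i,m}\big].$$
*If $m\le2$, square integrability of the sources suffices.*

*Proof.* Rescale so that $I_i=(\frac14,1]$ and the cubes of $\mathcal D_i$ are unit cubes with centres $y$. Work on $[\frac14,4]$. Let $Y_y,D_y,H_y$ be the quantities of Lemma 2.2 for $\phi=|\cdot|^r$ and $\chi^2=\psi_{1,y}$. Put $A_y=\int|S|^r\psi_{1,y}$. By Young's inequality, (2.1) holds for $(Y_y,D_y,A_y)$. It then also holds with $Y_y$ replaced by
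$$Z_y=\varepsilon+Y_y+\int_{1/4}^t(Y_y+A_y).$$

Let $\vartheta=m/r\le1$, and set
$$Y=\sum_yZ_y^\vartheta,\qquad D=\sum_y\vartheta Z_y^{\vartheta-1}D_y,\qquad A=\sum_y\vartheta Z_y^{\vartheta-1}A_y .$$
These satisfy (2.1) with the same $\eta$. Indeed, the Itô correction is nonpositive by concavity, and by Cauchy–Schwarz
$$\Big|\sum_y\vartheta Z_y^{\vartheta-1}H_y\Big|^2\le Y\sum_y\vartheta Z_y^{\vartheta-1}\big(\eta D_y+C(Z_y+A_y)\big).$$
Since $Z_y\ge\int^tA_y$, subadditivity of $x^\vartheta$ and the exponential decay of $\psi$ give
$$\int A\le\sum_y\Big(\int A_y\Big)^\vartheta\le C\sum_K\Big(\iint_{I_i\times K}|S|^r\Big)^\vartheta .$$

Apply Lemma 2.1 and let $\varepsilon\to0$. By Hölder's inequality on each cube, $\|v(t)\|_m^m\le CY_t$. The terms $\int Y_y$ control the space-time averages. After scaling back, this bounds $\sup_{t\le t_i}\|v(t)\|_m$, and $|v|_{j,m}$ for $j\in\{i-1,i\}$.

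After time $t_i$ the solution is free. So (2.2) and (4.1) handle later times and $j\le i-2$. For $j>i$ we have $v=0$ on $I_j$. The last assertion follows by truncating the sources and using Fatou's lemma. ∎

We now fix the parameters for Theorem 1. The condition $0<\beta<2/(h+1)$ is equivalent to $\zeta<q<\bar h\zeta$.

* In case (A), choose any $q\in(\zeta,\bar h\zeta)$, and put $n=\zeta$, $P=1$.
* In case (B), put $n=\max\{p,q,3\}$ and $P=n/q$. Here $b$ is uniformly Hölder continuous.

Since $\zeta>1$, we can choose $m\in(1,\zeta)$ with $\bar hm\ge q$. Put $\gamma=\frac d{2m}-\mu>0$. At time $t$ write $\langle y\rangle=\min\{1,t^\mu|y|\}$. Define
$$G_j(z)=\sum_{K\in\mathcal D_j}\sup_{I_j\times K}\langle z\rangle^q,\qquad \Gamma_J(z)=\sum_{j\ge J}\mathbb E\,G_j(z)^P,\qquad \|v\|_{(J)}^{mP}=\sum_{j\ge J}\mathbb E\big(t_j^{-\gamma}|v|_{j,m}\big)^{mP}.$$
For a constant $M$ we have $G_j(M)\le M^q2^{-jd(q/\zeta-1)}$, so $\Gamma_0(M)<\infty$. Also
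$$(t_j^{-\gamma}|v|_{j,m})^m=\sum_{K\in\mathcal D_j}\big(\operatorname{avg}_{I_j\times K}|t_j^\mu v|^r\big)^{m/r}.$$
Since $\bar hm\ge q$, it follows that
$$t^\mu|S|\le\langle z\rangle^{\bar h}\quad\Longrightarrow\quad\|S\|_{(J)}^{mP}\le C\,\Gamma_J(z). \tag{4.2}$$

Let $S$ be bounded on each $I_i$, with $\|S\|_{(J)}<\infty$. On $(0,t_J]$ define $\mathcal RS=\sum_{i\ge J}v^i$, where $v^i$ has zero datum and sources $1_{I_i}S$. On $I_j$ only the terms $i\ge j$ contribute. Lemma 4.1 and Young's inequality for the kernel $4^{-\gamma(i-j)}1_{i\ge j}$ give
$$\|\mathcal RS\|_{(J)}^{mP}+\sum_{j\ge J}\mathbb E\Big(t_j^{-\gamma}\sup_{I_j}\|\mathcal RS\|_m\Big)^{mP}\le C\|S\|_{(J)}^{mP}, \tag{4.3}$$
with $C$ independent of $J$. By (4.1), the series converges uniformly on each $I_j\times\mathbb T^d$. Hence $\mathcal RS$ solves (L) with sources $S$ for positive times.

**Lemma 4.2.** *The free solution map extends linearly from bounded data to $\xi\in L^n_{\mathcal F_0}(\Omega;E)$. The resulting process $z$ lies a.s. in $C([0,1];E)$, has $z(0)=\xi$, and is an a.s. bounded free solution on each $[s,1]$, $s>0$. Moreover,*
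$$\Gamma_0(z)\le C\,\mathbb E\|\xi\|_E^n .$$
*One constant $C$ works when the time origin is shifted to any of the times $1/k$, $k\in\mathbb N$.*

*Proof in case (A).* By (2.2) and (4.1) with exponent $\zeta$, the map extends by density and has the stated properties. It suffices to prove the estimate for bounded $\xi$.

Let $\lambda_j=t_j^{-\mu}$, so that $2^{jd}=\lambda_j^\zeta$. Split $\xi$ at height $\lambda_j$. Apply (4.1) and (2.2) with exponent $m$ to the large part, and with exponent $q$ to the small part. Since $\langle y\rangle^q\le\langle y\rangle^m$,
$$\mathbb E\,G_j(z)\le C\,\mathbb E\int\Big(\lambda_j^{\zeta-m}|\xi|^m1_{|\xi|>\lambda_j}+\lambda_j^{\zeta-q}|\xi|^q1_{|\xi|\le\lambda_j}\Big).$$
Summing the geometric series gives $C\,\mathbb E\|\xi\|_\zeta^\zeta$, because $m<\zeta<q$.

*Proof in case (B).* Fix $\beta<\beta'<\min\{\alpha,1\}$. Let $\Delta_i$, $i\ge0$, be the Littlewood–Paley blocks. Let $z^i$ be the free solution with datum $\Delta_i\xi$, and put
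$$X_j(z)=\sup_{t\le1}\|\Delta_jz(t)\|_q+\big(\operatorname{avg}_{I_j}\|z\|_q^q\big)^{1/q}.$$
We claim that
$$\mathsf M_n^0[X_j(z^i)]\le C\,2^{-\beta'(i-j)_+}\|\Delta_i\xi\|_q . \tag{4.4}$$

Assume (4.4), and set $z=\sum_iz^i$. By (4.1), the series converges locally uniformly for positive times. By Young's inequality, the sequence $2^{-j\beta}\mathsf M_n^0[X_j(z)]$ has $\ell^p$ norm at most $C\|\xi\|_E$. Each $\Delta_jz$ is continuous in time and $p\le n$, so $z\in C([0,1];E)$ a.s. Since $2^{jd}t_j^{\mu q}=2^{-j\beta q}$, estimate (4.1) gives
$$\mathbb E\,G_j(z)^P\le C\,2^{-j\beta n}\,\mathbb EX_{j+2}(z)^n .$$
Summing over $j$ proves the lemma. It remains to prove (4.4). For $i\le j$ it follows from (2.2), so let $i>j$.

*Suppose $q\ge2$.* A $C^\alpha$ bound implies an $H^{\alpha,\varrho}$ bound as in (B), after decreasing $\alpha$ slightly and taking $\varrho$ large. We use the following case of [AV2, Theorem 5.2 and Remark 5.6], as in [AV1, Section 3.1].

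> Let $q\ge2$, $n>2$, $1\le\delta<2$ and $0\le\varkappa<n/2-1$. Let $a,b$ satisfy (1.2) and be bounded in $H^{\alpha,\varrho}$, with $\varrho\ge2$ and $\alpha>\max\{d/\varrho,\delta-1\}$. Put $X=B_{q,n}^{2-\delta-2(1+\varkappa)/n}$. For data in $L^n_{\mathcal F_0}(\Omega;X)$, the free equation has a unique solution for which the integral below is finite, and
> $$\mathbb E\sup_{t\le1}\|z\|_X^n+\mathbb E\int_0^1t^\varkappa\|z\|^n_{H^{2-\delta,q}}\,dt\le C\,\mathbb E\|z(0)\|_X^n .$$

The choice $\delta=1$, $\varkappa=0$ shows that for smooth data this is our solution. Multiplying the datum by indicators gives the conditional estimate. Applying the result on the disjoint union of the time-shifted probability spaces gives one constant for all shifts $1/k$.

Take $\delta$ slightly larger than $1+\beta'$, and define $\varkappa$ by $2(1+\varkappa)/n=2-\delta+\beta'$. These parameters are allowed, and $X=B^{-\beta'}_{q,n}$. Now (4.4) follows from $\|\Delta_i\xi\|_X\le C2^{-i\beta'}\|\Delta_i\xi\|_q$ and
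$$\|\Delta_jz\|_q\le C2^{j\beta'}\|z\|_X,\qquad \|z\|_q\le C2^{j\beta'}\|z\|_X+C2^{-j(2-\delta)}\|z\|_{H^{2-\delta,q}} .$$

*Suppose $q<2$.* We may assume $\alpha<1$. Write $\delta_yv=v(\cdot+y)-v$, and let $y_l=2^{-i-2}e_l$ for $1\le l\le d$. The symbols $s_l$ of $\delta_{y_l}$ satisfy $\sum_l|s_l|^2\ge c$ on the frequency annulus of $\Delta_i$. The smooth multipliers $\bar s_l/\sum_{l'}|s_{l'}|^2$, localised to this annulus, give
$$\Delta_i\xi=\sum_l\delta_{y_l}\xi_l,\qquad \|\xi_l\|_q\le C\|\Delta_i\xi\|_q .$$
Fix $l$, put $y=y_l$, and let $w$ be free with datum $\xi_l$. We first show that
$$\mathsf M_n^0\big[|t^{1/2}\nabla w|_{k,q}\big]\le C\min\{1,2^{(d+1)i-k}\}\|\xi_l\|_q\qquad(k\ge0). \tag{4.5}$$
Let $K\in\mathcal D_k$ have centre $x_K$. Lemmas 2.1–2.2 with $\phi=|\cdot|^2$ and a cutoff, followed by (2.3), give after rescaling
$$\mathsf M_n^0\Big[\big(\operatorname{avg}_{I_k\times K}t|\nabla w|^2\big)^{1/2}\Big]\le C\,\mathsf M^0_n\Big[\sup_{(t_k/8,t_k]\times3K}|w|\Big]\le C\Big(\int|\xi_l|^q\psi_{2^{-k},x_K}\Big)^{1/q}.$$
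Also, $w-\xi_l$ has zero datum and sources $(0,a\nabla\xi_l,b\nabla\xi_l)$. The same two lemmas with the exponential weight therefore bound the left side by $C2^{-k}\|\nabla\xi_l\|_\infty$. By Bernstein's inequality this is at most $C2^{(d+1)i-k}\|\xi_l\|_q$. Summing over $K$ by Minkowski's inequality proves (4.5).

The process $\delta_yw$ solves (L) with datum $\delta_y\xi_l$ and sources
$$f=0,\qquad F=(\delta_ya)\nabla w(\cdot+y),\qquad g=(\delta_yb)\nabla w(\cdot+y).$$
Let $\tilde z$ be the free solution with the same datum. Translation changes $|\cdot|_{k,q}$ by at most a constant factor. Apply Lemma 4.1 with exponent $q$ on each $I_k$, and sum using (4.5):
$$\mathsf M_n^0\Big[\sup_{t\le1}\|\tilde z-\delta_yw\|_q\Big]\le C(1+i)2^{-\alpha i}\|\xi_l\|_q .$$
On the other hand, Bernstein's inequality and $\|\delta_yw\|_q\le|y|\|\nabla w\|_q$ give
$$X_j(\delta_yw)\le C2^{j-i}\Big(\sup_{t\le1}\|w\|_q+|t^{1/2}\nabla w|_{j,q}\Big).$$
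These two bounds, with (2.2) and (4.5), prove (4.4). ∎

**Lemma 4.3.** *Let $U=z+v$ solve (L) componentwise on compact subintervals of $(0,t_J]$, with $t^\mu|S|\le B$. Then for every $\eta>0$*
$$\mathbb P\Big(\sup_{0<t\le t_J}t^\mu\|U(t)\|_\infty>\eta\Big)\le C_{\eta,B}\big(\Gamma_J(z)+\|v\|_{(J)}^{mP}\big).$$

*Proof.* Fix $j\ge J$, a cube $K\in\mathcal D_j$ and a component. Let $Q=(I_j\cup I_{j+1})\times3K$. A hat denotes that component multiplied by $2\sqrt\ell\,t_j^\mu/\eta$. After rescaling $Q$ to unit size, $\hat U$ has sources bounded by $C_{\eta,B}$. We have
$$\min\{1,\operatorname{avg}_Q(|\hat U|-1)_+^2\}\le C\sup_Q\langle z\rangle^q+C\big(\operatorname{avg}_Q|t_j^\mu v|^r\big)^{m/r}=:x_K .$$
Indeed, if $\sup_Q|\hat z|>\frac12$, the first term on the right is at least $1$. Otherwise $(|\hat U|-1)_+^2\le C|\hat v|^r$, and we use $\min\{1,x\}\le x^{m/r}$.

Lemma 2.3 gives $\mathbb P(\sup_{I_j\times K}|\hat U|>2)\le C\,\mathbb Ex_K^P$. Sum over $K$, using $\sum x_K^P\le(\sum x_K)^P$. Then sum over $j$ and the components. ∎

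## 5. Proof of Theorem 1

By conditioning on sets of $\mathcal F_0$ and patching, we may assume that $\|u_0\|_E\le M$ for a constant $M$. Let $z$ be the free evolution of $u_0$.

**Step 1: a truncated equation.** Let $0<\varepsilon\le\frac13$, and choose $T_0=t_{J_0}$ with $T_0^\mu\le\varepsilon$. Let $\pi_t$ be the projection of $\mathbb R^\ell$ onto the ball of radius $\varepsilon t^{-\mu}$. For $t\le T_0$ put
$$\mathcal S(y)=\big(tf(\pi_ty),\ t^{1/2}F(\pi_ty),\ t^{1/2}g(\pi_ty)\big).$$
We have $\mu(h-1)=1$ and $\mu(\bar h-1)=\frac12$. Hence (1.3) gives
$$t^\mu|\mathcal S(y)-\mathcal S(y')|\le C\min\{3\varepsilon,\langle1\rangle+\langle y\rangle+\langle y'\rangle\}^{\bar h-1}\langle y-y'\rangle, \tag{5.1}$$
$$t^\mu|\mathcal S(y)|\le C\big(\langle1\rangle^{\bar h}+\langle y\rangle^{\bar h}\big), \tag{5.2}$$
with $C$ independent of $\varepsilon$. In particular, $\mathcal S$ has Lipschitz constant at most $C\varepsilon^{\bar h-1}$.

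Consider the map $v\mapsto\mathcal R\mathcal S(z+v)$ on progressively measurable $v$ with $\|v\|_{(J_0)}<\infty$. By (4.2), (5.2) and Lemma 4.2, $\|\mathcal S(z)\|_{(J_0)}<\infty$. By (4.3), we can fix $\varepsilon$ so that the map has Lipschitz constant at most $\frac12$ in each $\|\cdot\|_{(J)}$, $J\ge J_0$. Let $v$ be its fixed point and put $U=z+v$. Then
$$\|v\|_{(J)}^{mP}\le C(\Gamma_J(1)+\Gamma_J(z)),\qquad J\ge J_0 .$$
Lemma 4.3 now gives
$$\mathbb P\Big(\sup_{0<t\le t_J}t^\mu\|U(t)\|_\infty>\eta\Big)\le C_\eta\big(\Gamma_J(1)+\Gamma_J(z)\big). \tag{5.3}$$
Thus $t^\mu\|U(t)\|_\infty\to0$ a.s. as $t\downarrow0$. By Theorem 2, $U$ is locally Hölder continuous for $t>0$.

**Step 2: continuity at time zero.** Since $\Gamma_0(z)<\infty$, we have $\|z(t)\|_\infty=o(t^{-\mu})$ a.s. Hence the same holds for $v$. By (4.3), $\|v(t)\|_m=o(t^\gamma)$ a.s. Interpolation gives
$$\|v(t)\|_s=o\big(t^{\frac d{2s}-\mu}\big),\qquad m\le s\le\infty .$$
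In particular $v(t)\to0$ in $L^\zeta$. In case (B), the exponents $s=m$ and $s=q$ and Bernstein's inequality give
$$2^{-i\beta}\|\Delta_iv(t)\|_q\le o(1)\min\big\{(2^it^{1/2})^{2\gamma},(2^it^{1/2})^{-\beta}\big\}$$
uniformly in $i$. Thus $v(t)\to0$ in $B^{-\beta}_{q,1}$. In both cases $U\in C([0,T_0];E)$ and $U(0)=u_0$.

**Step 3: stability.** Let $U'=z'+v'$ correspond to another datum. By (5.1) and Young's inequality, for every $\delta>0$,
$$t^\mu|\mathcal S(z+v)-\mathcal S(z'+v)|\le\delta\big(\langle1\rangle^{\bar h}+\langle z\rangle^{\bar h}+\langle z'\rangle^{\bar h}+t^\mu|v|\big)+C_\delta\langle z-z'\rangle^{\bar h}.$$
The contraction property and (4.2) yield
$$\|v-v'\|_{(J_0)}^{mP}\le C\delta^{mP}\big(1+\Gamma_0(z)+\Gamma_0(z')\big)+C_\delta\,\Gamma_0(z-z').$$
Let $\xi_k,\xi_k'$ be bounded sequences of data in $L^n(\Omega;E)$, with $\xi_k-\xi_k'\to0$ in that space. Lemma 4.2, and Lemma 4.3 applied to the difference, give
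$$\sup_{0<t\le T_0}t^\mu\|U_k(t)-U_k'(t)\|_\infty\to0\quad\text{in probability}. \tag{5.4}$$
The constants are uniform under the shifts of Lemma 4.2. So (5.3) and (5.4) also hold if the $k$-th pair starts at time $1/k$, with $t$ the elapsed time.

**Step 4: existence and assertion 2.** For integers $k\ge1/T_0$, put $R_k(t)=\varepsilon(t\wedge\frac1k)^{-\mu}$. Let $u^k=U$ on $[0,\frac1k]$. Afterwards let $u^k$ solve (1.1) with the nonlinearities composed with the projection onto the ball of radius $\varepsilon k^\mu$. These nonlinearities are bounded and globally Lipschitz. So $u^k$ is global, and by Theorem 2 it is locally Hölder continuous for $t>0$. Put
$$\sigma_k=\inf\{t>0:\|u^k(t)\|_\infty\ge R_k(t)\}.$$
By Step 1, $\sigma_k>0$ a.s., and $u^k$ solves (1.1) until $\sigma_k$. Since $R_k\le R_{k+1}$, uniqueness for Lipschitz equations gives $u^{k+1}=u^k$ up to $\sigma_k$, and $\sigma_k\le\sigma_{k+1}$.

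Let $\sigma=\lim_k\sigma_k$ and patch the $u^k$ to obtain $u$. On $\{\sigma<\infty\}$ we have $\|u^k(\sigma_k)\|_\infty\ge\varepsilon k^\mu$. This forces $\sigma_k<\sigma$ and gives the blow-up statement. Assertion 2 follows.

**Step 5: uniqueness and maximality.** Let $(u,\tau)$ and $(u',\tau')$ be any two local solutions with datum $u_0$. By stopping and Theorem 2, both are continuous in $(t,x)$ for positive times. Set
$$A_k=\big\{\tau\wedge\tau'>\tfrac1k,\ \|u(\tfrac1k)\|_E\vee\|u'(\tfrac1k)\|_E\le M+1\big\},\qquad \xi_k=1_{A_k}u(\tfrac1k),\quad \xi_k'=1_{A_k}u'(\tfrac1k).$$
Then $\mathbb P(A_k)\to1$, and $\xi_k,\xi_k'\to u_0$ in $L^n(\Omega;E)$. Let $U_k=z_k+v_k$ and $U_k'$ be the processes of Step 1, started at time $1/k$ from these data. We measure their time from $1/k$.

Approximate $u_0$ in $L^n(\Omega;E)$ by $\mathcal F_0$-measurable data $\tilde u_0$ with $|\tilde u_0|\le\tilde M$. Lemma 4.2 and the maximum principle give
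$$\Gamma_J(z_k)\le C\,\mathbb E\|\xi_k-\tilde u_0\|_E^n+C\,\Gamma_J(\tilde M).$$
Hence $\lim_J\limsup_k\Gamma_J(z_k)=0$, and likewise for $z_k'$. Define
$$\Omega_{k,J}=A_k\cap\Big\{\sup_{0<t\le t_J}t^\mu\big(\|U_k(t)\|_\infty\vee\|U'_k(t)\|_\infty\big)\le\varepsilon/2\Big\}.$$
By (5.3), $\omega_J:=\limsup_k\mathbb P(\Omega_{k,J}^c)\to0$ as $J\to\infty$.

We claim that on $\Omega_{k,J}$ the process $\tilde u=u(\frac1k+\cdot)$ equals $U_k$ before time $t_J\wedge(\tau-\frac1k)$. Let $\tau_R$ be the first time at which $\|\tilde u(t)\|_\infty\ge\min\{R,\varepsilon t^{-\mu}\}$, capped at $T_0\wedge(\tau-\frac1k)$. Set $\tau_R=0$ off $A_k$, and write $\mathbf 1=1_{[0,\tau_R)}$.

Before $\tau_R$ the sources of $\tilde u$ are bounded and the truncation is inactive. Linear uniqueness therefore gives, on $[0,\tau_R)$,
$$\tilde u-z_k=\mathcal R(\mathbf 1\mathcal S(\tilde u)),\qquad U_k-z_k=\mathcal R(\mathbf 1\mathcal S(U_k)).$$
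Both right sides have finite norm; for the first, use (5.2) and $\Gamma_0(R)<\infty$. The contraction estimate gives
$$\|\mathbf 1(\tilde u-U_k)\|_{(J_0)}\le\tfrac12\|\mathbf 1(\tilde u-U_k)\|_{(J_0)}<\infty .$$
So $\tilde u=U_k$ before $\tau_R$. Let $R\to\infty$. On $\Omega_{k,J}$, continuity prevents $\tilde u$ from reaching the level $\varepsilon t^{-\mu}$ before $t_J\wedge(\tau-\frac1k)$. This proves the claim. The same argument applies to $u'$ and $U_k'$.

By (5.4), for every $\eta>0$,
$$\limsup_k\,\mathbb P\Big(\sup_{0<t<t_J\wedge(\tau\wedge\tau'-1/k)}t^\mu\big\|(u-u')(\tfrac1k+t)\big\|_\infty>\eta\Big)\le\omega_J .$$
Apply Fatou's lemma and let $\eta\downarrow0$. With probability at least $1-\omega_J$, we get $u=u'$ on $(0,t_J\wedge\tau\wedge\tau')$.

Two locally bounded solutions that agree at a positive rational time agree afterwards, by stopping and uniqueness for Lipschitz equations. Letting $J\to\infty$ gives $u=u'$ on $[0,\tau\wedge\tau')$ a.s. Maximality of the solution of Step 4 follows from its blow-up at $\sigma$.

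**Step 6: continuous dependence.** Discarding sets of $\mathcal F_0$ of small probability, we may assume $u_0^{(l)}\to u_0$ in $L^n(\Omega;E)$. Fix $k$, and let $u^{k,l}$ be the process of Step 4 with datum $u_0^{(l)}$.

Estimate (5.4) controls $u^{k,l}-u^k$ on $(0,\frac1k]$. The Lipschitz theory then gives convergence in $C([\frac1{2k},T];L^2)$ in probability. On this interval the difference solves (L) with sources bounded independently of $l$. Lemma 2.3(a), applied to large multiples of the difference, gives uniform convergence in probability on $[\frac1k,T]\times\mathbb T^d$. Hence
$$\sup_{0<t\le T}\|u^{k,l}(t)-u^k(t)\|_\infty/R_k(t)\to0\quad\text{in probability}.$$
On $\{\sigma_k>T\}$ we have $\sup_{0<t\le T}\|u^k(t)\|_\infty/R_k(t)<1$. So assertion 3 holds with $\{\sigma>T\}$ replaced by $\{\sigma_k>T\}$. Let $k\to\infty$. ∎

## 6. Proof of Proposition 3

Take $\ell=2$, $a_i=I$, $b_i=0$ and $u_0=(\varphi,0)$. Let $u_1$ solve the heat equation. Continuity at time zero forces $u_1(t)=e^{t\Delta}\varphi$ for any local solution. It also forces the mean $\int u_2(t)\,dx$ to converge as $t\downarrow0$.

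**(i)** Let $du_2=(\Delta u_2+|u_1|^h)\,dt$. The mean of $u_2$ has derivative $\|e^{t\Delta}\varphi\|_h^h$. So existence of a local solution implies $\int_0^1\|e^{t\Delta}\varphi\|_h^h\,dt<\infty$.

Suppose this held for every $\varphi\in L^1$. By the closed graph theorem, the integral would be at most $C\|\varphi\|_1^h$. Approximating a Dirac mass and using Fatou's lemma, the heat kernel $p_t$ would lie in $L^h((0,1)\times\mathbb T^d)$. This is false, since $\|p_t\|_h^h\ge c/t$ for small $t$ when $h=1+2/d$.

**(ii)** Let $du_2=\Delta u_2\,dt+|u_1|^{\bar h}\,dw$, with $w$ one real Brownian motion. Take
$$\varphi(x)=\sum_{j\ge1}j^{-1/(h+1)}\,2^{j/\bar h}\cos(2\pi2^jx_1).$$
This lacunary series belongs to every space listed in (ii). Looking at one Fourier coefficient gives
$$\|u_1(t)\|_{\bar h}\ge c\,j^{-1/(h+1)}2^{j/\bar h},\qquad t\in I_j .$$
Hence $\int_{I_j}\|u_1\|_{\bar h}^{2\bar h}\,dt\ge c/j$.

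Suppose $(u,\tau)$ is a local solution, and choose $t>0$ with $\mathbb P(\tau>t)>0$. On this event,
$$\int u_2(t)\,dx-\int u_2(s)\,dx=\int_s^t\|u_1\|_{\bar h}^{\bar h}\,dw .$$
The right side is a centred Gaussian variable whose variance tends to infinity as $s\downarrow0$. Its modulus therefore tends to infinity in probability. The left side converges on $\{\tau>t\}$, a contradiction. ∎
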